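\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\def\IP{{\mathbb P}}
\def\IE{{\mathbb E}}
\def\IR{{\mathbb R}}
\def\IT{{\mathbb T}}
\def\IZ{{\mathbb Z}}
\def\cI{{\cal I}}
\def\cJ{{\cal J}}
\def\cL{{\cal L}}
\def\cX{{\cal X}}
\def\ve{\varepsilon}
\def\PZ{P^{\IZ^{d+1}}}
\def\dint{\partial_{\rm int}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf A GLOBAL COUPLING OF RANDOM WALK ON A DISCRETE CYLINDER WITH RANDOM INTERLACEMENTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Sznitman dominated the trace of simple random walk on $(\IZ/N\IZ)^d\times\IZ$, $d\ge2$, by random interlacements in one box of side-length $N^{1-\ve}$, at one random time. We construct a single coupling which bounds the trace from above and from below, at all heights and all polynomial times, outside a margin of width $b$ around the walls along which the cylinder is cut open. The level of the interlacements depends on height and time, and is given up to a small error by the local time of a Brownian motion independent of the interlacements. For $(\log N)^{1/(d-1)}\le b\le N/(\log N)^2$ the sprinkling has order $(\log N/b^{d-1})^{1/2}$, and this order is optimal. We also show that Sznitman's domination holds in $[b,N-b]^d\times[-M,M]$, with probability tending to one and arbitrarily small fixed sprinkling, if and only if $b^{d-1}/\log N\to\infty$ and $M/N^d\to0$.
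\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

At times of order $N^{2d}$, the trace of simple random walk on a cylinder over a $d$-dimensional torus of side-length $N$ extends over a height of order $N^d$. The known couplings with random interlacements describe it in windows of height at most of order $N$. We show here that nearly all of the trace, together with its evolution in time, can be read off from two independent objects: one interlacement process on $\IZ^{d+1}$ and one Brownian motion. We also determine how large a box can be if a constant level is to be used.

Let $d\ge2$, $\IT=(\IZ/N\IZ)^d$ and $E=\IT\times\IZ$. We write $X=(Y,Z)$ for simple random walk on $E$, run in continuous time with unit jump rate. Its jump chain is the discrete time walk of \cite{Sdom}, and has the same trace. The normalized local time of the vertical component is
\begin{equation}\label{0.1}
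u_t(z)=N^{-d}\int_0^t1\{Z_s=z\}\,ds,\qquad t\ge0,\ z\in\IZ.
\end{equation}
We denote by $\cI^u\subseteq\IZ^{d+1}$ the random interlacement at level $u$, see \cite{Svac}.

Set $h_N=[N(2+(\log N)^2)]$ and $K=[\alpha N^d/h_N]$, with $\alpha>0$. Let $D_K$ be the time at which the walk completes its $K$-th passage from $\IT\times[-N,N]$ to the complement of $\IT\times(-h_N,h_N)$. Suppose that the walk starts uniformly at some height, that $A$ is a ball of radius $N^{1-\ve}$ centered at height $0$, and that $v>(d+1)\alpha$. Theorem 1.1 of \cite{Sdom} provides, for large $N$, a coupling $Q$ with
\begin{equation}\label{0.2}
Q[X_{[0,D_K]}\cap A\subseteq\cI^v]\ge1-cN^{-3d}.
\end{equation}

To go further we cut the cylinder open along the \emph{seam} $S$, the set of sites with at least one vanishing horizontal coordinate. For integers $1\le b\le N/4$ and $M\ge1$ we consider
\begin{equation}\label{0.3}
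A_b(z)=[b,N-b]^d\times\{z\},\qquad A_{b,M}=[b,N-b]^d\times[-M,M],
\end{equation}
as subsets both of $E$ and of $\IZ^{d+1}$. Our main result, Theorem \ref{t1}, couples the walk started at the origin with the interlacements and with a Brownian motion \emph{independent of the interlacements}. With high probability, simultaneously for all heights $z$ and all times $t$ up to any given power of $N$,
\begin{equation}\label{0.4}
\cI^{(\sqrt{u_t(z)}-\ve)_+^2}\cap A_b(z)\ \subseteq\ X_{[0,t]}\cap A_b(z)\ \subseteq\ \cI^{(\sqrt{u_t(z)}+\ve)^2},
\end{equation}
and $u_t(z)$ is close to $(d+1)L(z/N^d,t/((d+1)N^{2d}))$, where $L$ is the local time of the Brownian motion. When $b\le N/(\log N)^2$, the sprinkling $\ve$ has order $(\log N/b^{d-1})^{1/2}$. A margin of polylogarithmic width is thus enough to make it vanish.

Theorem \ref{t2} treats constant levels, with exponential error bounds, and contains (\ref{0.2}). Theorem \ref{t3} gives converses. It shows that the above order of $\ve$ is optimal as soon as $b^{d-1}\ge\log N$. It also shows that the inclusion in (\ref{0.2}) can be achieved in $A_{b,M}$ with probability tending to one, for every $v>(d+1)\alpha$, exactly when
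\begin{equation}\label{0.5}
b^{d-1}/\log N\to\infty\qquad\mbox{and}\qquad M/N^d\to0.
\end{equation}
In particular the margin cannot be dispensed with.

Here are the ideas of the proofs. Both models are cut into excursions from the box to the seam, and both families of excursions are turned into the same Poisson point measure. This is the soft local time method of Popov and Teixeira \cite{PT}, applied to a pair of chains as by \v Cern\'y and Teixeira \cite{CT}, and in the direction from the chain to the point measure as in \cite{PRS}. We obtain it from Meyer's time change theorem. By reversibility, the soft local times of the walk are averages of its occupation times on the seam. Each of them can be compared with $u_t(z)$, at all times at once, by solving a Poisson equation. No mixing estimate for the excursions is needed.

The independence of the Brownian motion requires more, because this Poisson measure carries information on the vertical motion. We record the height of the walk at sparse random times, at which it sits on one wall of the seam, and build the Poisson measure \emph{conditionally on the whole record}. It is then exactly independent of the record. The conditioning tilts the soft local times, and an explicit solution of a second Poisson equation shows that the tilt averages out. The record, in turn, nearly determines the local times. Conditioning on a coarse-grained vertical motion goes back to \cite{Sloc}, where it is carried out in a different form.

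For the converses we place two sparse sets on opposite sides of the seam. They are close in $E$ and far apart in $\IZ^{d+1}$. A quantitative FKG inequality shows that the walk produces simultaneous deviations of density on them more often than the interlacements do.

The article is organized as follows. Section 1 states the results. Section 2 contains estimates on exit distributions and additive functionals. Section 3 constructs the Poisson measures, and Section 4 repeats the construction given the record of heights. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections 5, 6 and 7.

Positive constants $c,c'$ may change from line to line, and numbered constants are fixed. They depend only on $d$, unless further dependence is displayed or announced. We write $f\asymp g$ when $cg\le f\le c'g$.

We close with the related literature. The limit law of the local pictures near finitely many points of the cylinder, with levels given by a Brownian local time, was found in \cite{Sloc}; Theorem \ref{t1} is a global and quantitative counterpart. A comparison in the direction opposite to (\ref{0.2}) is contained in \cite{Sup}. Belius \cite{B} obtained two-sided couplings in several distant boxes of side-length $N^{1-\ve}$, within a slab of height of order $N$. Li, Liu and Wang \cite{LLW} compared the excursions themselves, with an error exponentially small in the capacity of the box. They used this in boxes of side-length $N/(\log N)^3$ to identify the limit law of the disconnection time. For the torus, where a single level suffices, mesoscopic couplings appear in \cite{TW} and macroscopic ones in \cite{CT}, \cite{PRS}. The margin in \cite{CT} is a power of $N$.

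\section{Some notation and the main results}

We first collect the standard facts that we use, then state the three theorems and list the steps of the proof of the first one.

The height of a site $x$ is $z(x)$, the canonical basis is $e_1,\dots,e_{d+1}$, and $|x-y|$ is the Euclidean distance on $\IZ^{d+1}$ or the induced distance on $E$. We write $\partial U$ and $\dint U$ for the outer and inner boundaries of $U$. The entrance time in $U$ is $H_U$, the exit time is $T_U$, and $\widetilde H_U$ is the first time in $U$ from the first jump onwards. The laws of the unit rate walks on $E$ and $\IZ^{d+1}$ are $P_x$ and $\PZ_x$, and $\Delta$ is the generator of either. The coordinates are independent walks with jump rate $1/(d+1)$. We let $q_z$ be the uniform distribution on $\IT\times\{z\}$. For a probability $\rho$ on $E$ we set
\[
\ell_t(\rho)=\int_0^t\rho(X_s)\,ds,\qquad\mbox{so that }u_t(z)=\ell_t(q_z).
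\]
We also set $\gamma_u^z=\inf\{t;\,u_t(z)\ge u\}$ and $\gamma_u=\gamma_u^0$.

Let $G$ be the Green function of $\IZ^{d+1}$. For finite $U$, let $e_U(x)=\PZ_x[\widetilde H_U=\infty]1_U(x)$, with total mass ${\rm cap}(U)$. Then, see \cite{LL},
\begin{equation}\label{1.1}
G(x,y)\asymp(1+|x-y|)^{1-d},\qquad\PZ_x[H_U<\infty]=\sum_yG(x,y)e_U(y).
\end{equation}
The transition probabilities on $E$ factorize as $p_t=p_t^\IT p_t^\IZ$, and
\begin{equation}\label{1.2}
\begin{split}
&p_t^\IZ\le p_t^\IZ(0,0)\asymp(1+t)^{-1/2},\qquad|p_t^\IT-N^{-d}|\le cN^{-d}e^{-c't/N^2}\ \mbox{ for }t\ge N^2/2,\\
&\int_0^{N^2}p_t(w,y)\,dt\le c(1+|w-y|)^{1-d}+cN^{1-d}.
\end{split}
\end{equation}
For the last bound one sums over the lifts of $y$ to $\IZ^{d+1}$, and uses (\ref{1.1}) and the fact that a displacement $kN$ before time $N^2$ has probability at most $ce^{-c'k}$.

The interlacement process $\omega$ of \cite{Svac} is a Poisson point measure of pairs $(w,u)$ with intensity $\nu(dw)\,du$. Here $w$ is a doubly infinite path modulo time-shift and $u>0$ is its \emph{label}. For finite $U$, the paths that meet $U$, followed from their first entrance in $U$, form with their labels a Poisson point measure of intensity
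\begin{equation}\label{1.3}
\sum_xe_U(x)\PZ_x\otimes du,
\end{equation}
where holding times are disregarded. The set $\cI^u$ is the union of the paths with label at most $u$, so that $\IP[\cI^u\cap U=\emptyset]=e^{-u\,{\rm cap}(U)}$. We abbreviate
\[
\cI^u_{\pm\ve}=\cI^{(\sqrt u\pm\ve)_+^2}.
\]

We will realize $Z$ as the trace on $\IZ$ of a Brownian motion $B^0$, with local times $L^0$ normalized as occupation densities. Let $\theta$ be the right-continuous inverse of $(d+1)\sum_{z\in\IZ}L^0(z,\cdot)$. The local time at an integer accumulated before reaching one of its neighbors is a unit exponential variable, independent of the neighbor reached. We may therefore assume that
\begin{equation}\label{1.4}
Z_t=B^0_{\theta_t},\qquad N^du_t(z)=(d+1)L^0(z,\theta_t).
\end{equation}

\begin{theorem}\label{t1} $(d\ge2$, $p\ge2d+1$ an integer$)$

Let $N\ge c(p)$, $1\le b\le N/4$, and
\begin{equation}\label{1.5}
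\ve=c_0(p)\Big(\sqrt{\frac{\log N}{b^{d-1}}}+\frac{\log N}{N^{(d-1)/2}}\Big).
\end{equation}
Let $x_0\in S$ have height $0$. There is a coupling of $X$ under $P_{x_0}$, of $\omega$, and of a standard Brownian motion $B$ with local times $L$, such that $\omega$ and $B$ are independent, and with probability at least $1-N^{-p}$, for all $t\le N^p$ and all $z\in\IZ$,
\begin{equation}\label{1.6}
\cI^{u_t(z)}_{-\ve}\cap A_b(z)\ \subseteq\ X_{[0,t]}\cap A_b(z)\ \subseteq\ \cI^{u_t(z)}_{+\ve},
\end{equation}
\begin{equation}\label{1.7}
\Big|u_t(z)-(d+1)L\Big(\frac z{N^d},\frac t{(d+1)N^{2d}}\Big)\Big|\le c(p)\,\frac{(\log N)^{5/4}}{N^{(d-1)/2}}\Big(1+\frac t{N^{2d}}\Big)^{1/4}.
\end{equation}
\end{theorem}

When $t$ has order $N^{2d}$ and $b\le N/(\log N)^2$, the right-hand side of (\ref{1.7}) is $o(\ve)$. Since all times are covered at once, the theorem applies to arbitrary random times not exceeding $N^p$.

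\begin{theorem}\label{t2} $(d\ge2$, $0<u\le u'$, $\ve>0)$

Let $N\ge c$, $1\le b\le N/4$, $M\ge1$, $A=A_{b,M}$ and $z_0\in\IZ$. There is a coupling of $X$ under $P_{q_{z_0}}$ with $\omega$ such that
\begin{equation}\label{1.8}
\cI^u_{-\ve}\cap A\subseteq X_{[0,\gamma_u]}\qquad\mbox{and}\qquad X_{[0,\gamma_{u'}]}\cap A\subseteq\cI^{u'}_{+\ve},
\end{equation}
except with probability $c|A|\exp\{-c'\ve^2b^{d-1}\}+c\exp\{-c'\ve^2N^d/M\}$.

Moreover, for $0<v_-<(d+1)\alpha<v_+$ there is a coupling $Q$ such that, with constants depending on $\alpha$ and $v_\pm$,
\begin{equation}\label{1.9}
Q[\cI^{v_-}\cap A\subseteq X_{[0,D_K]}\cap A\subseteq\cI^{v_+}]\ge1-c|A|e^{-c'b^{d-1}}-ce^{-c'N^d/(M\vee h_N)}.
\end{equation}
\end{theorem}

After a translation, the case $b=[N/4]$, $M=N$ of (\ref{1.9}) implies (\ref{0.2}).

\begin{theorem}\label{t3} $(d\ge2$, $1\le b=b_N\le N/4$, $M=M_N\ge1)$

{\rm 1)} Let $\alpha>0$, $A=A_{b,M}$, and let $X$ have law $P_{q_0}$. Each of the following statements is equivalent to {\rm(\ref{0.5})}.
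\begin{itemize}
\item[\rm i)] For every $v>(d+1)\alpha$ there are couplings with $\lim_NQ[X_{[0,D_K]}\cap A\subseteq\cI^v]=1$.
\item[\rm ii)] For every $0<v<(d+1)\alpha$ there are couplings with $\lim_NQ[\cI^v\cap A\subseteq X_{[0,D_K]}]=1$.
\end{itemize}

{\rm 2)} There is $c_1>0$ with the following property. Let $b\le N/(\log N)^2$, $p\ge2d+1$ and $\ve=c_1\min\{1,(\log N/b^{d-1})^{1/2}\}$. Fix either of the two inclusions in {\rm(\ref{1.6})}. Under any couplings of $X$ under $P_0$ with $\omega$, the probability that it holds for all $t\le N^p$ and $z\in\IZ$ tends to $0$.
\end{theorem}

The proof of Theorem \ref{t1} has four steps.
\begin{itemize}
\item[a)] We compare $u_t(z)$ with averages of the occupation times of the seam (Section 2).
\item[b)] We turn the excursions of $\omega$ into a Poisson point measure $\eta$, changing their labels only slightly (Proposition \ref{p3.2}).
\item[c)] We turn the excursions of $X$ into a copy of $\eta$ which is independent of a record $J$ of the vertical motion (Proposition \ref{p4.2}).
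\item[d)] We sample $\omega$ given $\eta$, and $B$ given $J$ (Section 5).
\end{itemize}

\section{Exit distributions and additive functionals}

This section provides the estimates for step a). From now on $N\ge c$, $A=A_{b,M}$ and $C=(0,N)^d\times\IZ$. The projection from $\IZ^{d+1}$ to $E$ identifies $C$ with $E\setminus S$ and maps $\partial C$ into $S$, at most two-to-one. For $x\in\dint A$ we define
\begin{equation}\label{2.1}
e_{A,C}(x)=\PZ_x[T_C<\widetilde H_A],\qquad\pi_x(y)=\PZ_x[X_{T_C}=y\,|\,T_C<\widetilde H_A].
\end{equation}
The image of $\pi_x$ on $S$ is also denoted by $\pi_x$.

\begin{lemma}\label{l2.1} $(x\in\dint A$, $k\ge1$ an integer$)$
\begin{align}
&\PZ_w\big[\textstyle\sup_{t\le T_C}|Z_t-Z_0|\ge kN\big]\le2^{-k}\quad\mbox{for }w\in C,\label{2.2}\\
&e_{A,C}(x)\ge c/N,\label{2.3}\\
&\textstyle\sum_y\pi_x(y)|z(y)-z(x)|\le cN,\label{2.4}\\
&\textstyle\sup_w\sum_y\pi_x(y)(1+|w-y|)^{1-d}\le cb^{1-d},\quad\mbox{both on $\IZ^{d+1}$ and on $E$.}\label{2.5}
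\end{align}
\end{lemma}

\begin{proof}
We work on $\IZ^{d+1}$ and drop the superscript. By symmetry, with probability $1/2$ the first coordinate moves by $N$ before $Z$ does, and the walk has then left $C$. Iterating gives (\ref{2.2}). From $x$, with probability at least $c/N$, the walk steps out of $A$ and the coordinate of that step gets to distance $N$ from the corresponding side of $A$ before coming back. Either the walk has then left $C$, or it does so before $H_A$ with probability at least $1/2$. This proves (\ref{2.3}).

Let $g(w)$ be the squared distance from $w$ to $A$. It is a sum of convex functions of single coordinates, and $\Delta g\ge1/(d+1)$ off $A$. Let $T$ be the first time at which the walk leaves $C$ or $|Z|=M+N$. For a neighbor $w\notin A$ of $x$, optional stopping gives $E_w[T\wedge H_A]\le cN^2P_w[T<H_A]$. The expectation of $T_C$ is at most $cN^2$ from any site, and $P_w[T<H_A]\le2P_w[T_C<H_A]$ as above. Hence
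\[
(d+1)E_w[(Z_{T_C\wedge H_A}-Z_0)^2]=E_w[T_C\wedge H_A]\le cN^2P_w[T_C<H_A].
\]
Averaging over the first step from $x$ yields (\ref{2.4}).

We next show that $\pi_x(y)\le cb^{-d}$. We may assume $b\ge2$. Let $b'=[b/2]$ and let $T'$ be the exit time from $(b',N-b')^d\times\IZ$. By the gambler's ruin estimate, $e_{A,C}(x)\ge\frac12P_x[T'<\widetilde H_A]$. The site $y\in\partial C$ lies in a coordinate hyperplane disjoint from $C$, at distance at least $b'$ from $X_{T'}$. To exit $C$ at $y$ the walk must first enter this hyperplane at $y$. From $X_{T'}$ this has probability at most $cb^{-d}$, by the bound on the Poisson kernel of a half-space, see Section 8.1 of \cite{LL}. The claim follows.

Finally, $\partial C$ lies in $2d$ hyperplanes of dimension $d$. The sites with $|w-y|\le b$ thus contribute at most $cb^{-d}\cdot b$ to (\ref{2.5}). The other sites contribute at most $b^{1-d}$.
\end{proof}

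The next lemma rests on the classical Feynman--Kac martingale. We will apply it to three different chains.

\begin{lemma}\label{l2.2}
Let $\xi$ be a Markov chain on a countable set, with bounded jump rates and generator $\cL$. Let $\phi,\phi'\ge0$, and assume that $\cL f=\phi'-\phi$ for some $f$ with $|f|\le\kappa$. Set $\Phi_t=\int_0^t\phi(\xi_s)ds$ and define $\Phi'_t$ likewise. For any initial law, $0\le a<a'$ and $0<\delta\le R$,
\begin{align}
&P[\,\Phi_t\ge a'^2\mbox{ and }\Phi'_t\le a^2\mbox{ for some }t\,]\le3e^{-(a'-a)^2/(4\kappa)},\label{2.6}\\
&P\big[\,|\sqrt{\Phi_t}\wedge R-\sqrt{\Phi'_t}\wedge R|>\delta\mbox{ for some }t\,\big]\le18(R/\delta)e^{-\delta^2/(16\kappa)}.\label{2.7}
\end{align}
The roles of $\Phi$ and $\Phi'$ may be exchanged in {\rm(\ref{2.6})}.
\end{lemma}

\begin{proof}
Let $\zeta=\frac{a'-a}{2(a'+a)}\le\frac12$ and $\psi=1+\zeta f/\kappa$. The process $\psi(\xi_t)\exp\{-\int_0^t(\cL\psi/\psi)(\xi_s)ds\}$ is a positive martingale with initial value at most $3/2$. At a time as in (\ref{2.6}) it is at least
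\[
\frac12\exp\Big\{\frac\zeta\kappa\Big(\frac{a'^2}{1+\zeta}-\frac{a^2}{1-\zeta}\Big)\Big\}\ge\frac12\exp\Big\{\frac\zeta\kappa\cdot\frac{a'^2-a^2}2\Big\}=\frac12e^{(a'-a)^2/(4\kappa)}.
\]
Here we used $1+\zeta\le2a'/(a+a')$ and $1-\zeta\ge2a/(a+a')$. The maximal inequality gives (\ref{2.6}). Replacing $f$ by $-f$ exchanges $\Phi$ and $\Phi'$. For (\ref{2.7}), apply both bounds with $a'=a+\delta/2$, for all multiples $a$ of $\delta/2$ in $[0,R]$.
\end{proof}

\begin{lemma}\label{l2.3}
Let $z\in\IZ$, and let $\rho$ be a probability on $E$ under which the height is integrable. There is $f$ on $E$ with $\Delta f=q_z-\rho$ and
\begin{equation}\label{2.8}
|f|\le c\sup_w\sum_y\rho(y)(1+|w-y|)^{1-d}+cN^{-d}\Big(N+\sum_y\rho(y)|z(y)-z|\Big).
\end{equation}
In particular, Lemma {\rm\ref{l2.2}} applies to $\ell_t(\pi_x)$ and $u_t(z)$ with $\kappa=c(b^{1-d}+|z-z(x)|N^{-d})$.
\end{lemma}

\begin{proof}
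Take $f=\sum_y\rho(y)f_y$, where
\[
f_y(w)=\int_0^\infty\big(p_t(w,y)-N^{-d}p_t^\IZ(z(w),z(y))\big)dt+\frac{d+1}{N^d}\big(|z(w)-z|-|z(w)-z(y)|\big).
\]
The operator $\Delta$ maps the first term to $q_{z(y)}-1_{\{y\}}$ and the second to $q_z-q_{z(y)}$. Splitting the integral at $N^2$ and using (\ref{1.2}), we bound its absolute value by $c(1+|w-y|)^{1-d}+cN^{1-d}$. This gives (\ref{2.8}). The last claim follows from (\ref{2.4}) and (\ref{2.5}).
\end{proof}

\section{Poissonization}

In this section we carry out step b), together with the unconditioned version of step c) which is used for Theorem \ref{t2}.

Let $\Sigma$ be the countable set of finite nearest neighbor paths in $\IZ^{d+1}$ that start in $\dint A$ and end at their first site outside $C$. They correspond bijectively to the paths in $E$ that start in $\dint A$ and end at their first site in $S$. We call the elements of $\Sigma$ \emph{types}. If $\sigma$ starts at $x$ and has $|\sigma|$ steps, we set
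\begin{equation}\label{3.1}
\mu(\sigma)=e_{A,C}(x)(2d+2)^{-|\sigma|}.
\end{equation}
The \emph{excursions} of a trajectory of $\omega$ are its successive portions from an entrance in $A$ to the next exit from $C$. They inherit the label of the trajectory. The excursions of $X$ are defined in the same way, starting from time $H_S$. Holding times are disregarded, so each excursion has a type.

Give a path with $n$ steps the weight $(2d+2)^{-n}$. Reversing paths, we see that on both graphs, for $y\notin C$ and $x\in\dint A$,
\begin{equation}\label{3.2}
\begin{array}{l}
\mbox{the paths from $y$ to $x$ with all intermediate sites in $C\setminus A$}\\
\mbox{have total weight $e_{A,C}(x)\pi_x(y)$.}
\end{array}
\end{equation}

We recall Meyer's theorem \cite{M}, see also \cite{BN}. Consider finitely many counting processes in a common filtration, with no common jumps and with continuous compensators tending to infinity. When each is time-changed by the inverse of its compensator, they become independent unit rate Poisson processes. A continuous compensator tends to infinity almost surely if its counting process does. Applying this to finite sets of types gives the following form of the soft local time construction of \cite{PT}.

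\begin{lemma}\label{l3.1}
Let $\xi$ be a Markov chain with bounded rates, some of whose transitions carry a type; transitions from a state to itself are allowed. Assume that from a state $a$ the type $\sigma$ occurs at rate $\mu(\sigma)\phi_\sigma(a)$, and that almost surely every type occurs infinitely often. To a transition of type $\sigma$ at time $t$ attach $v=\int_0^t\phi_\sigma(\xi_s)ds$. Then the pairs $(\sigma,v)$ form a Poisson point measure on $\Sigma\times\IR_+$ with intensity $\mu\otimes dv$.
\end{lemma}

\begin{proposition}\label{p3.2}
On an extension of the probability space of $\omega$, one can attach a number $v$ to each excursion of $\omega$ so that the pairs $(\sigma,v)$ form a Poisson point measure with intensity $\mu\otimes dv$. Writing $u$ for the label of an excursion, one has for $0\le a<a'$ and $0<\delta\le R$:
\begin{align}
&\IP[\mbox{some excursion has }u\wedge v\le a^2\mbox{ and }u\vee v\ge a'^2]\le6|A|e^{-c(a'-a)^2b^{d-1}},\label{3.3}\\
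&\IP[\mbox{some excursion has }|\sqrt u\wedge R-\sqrt v\wedge R|>\delta]\le18|A|(R/\delta)e^{-c\delta^2b^{d-1}}.\label{3.4}
\end{align}
\end{proposition}

\begin{proof}
Order the trajectories that meet $A$ by their labels. We build a process $\xi$ on $\partial C\cup\{*\}$. It starts at $*$ and stays there for a time equal to the first label. It then runs through the excursions of the first trajectory. Each excursion is a transition to its endpoint, carrying its type, and is followed by an independent unit exponential holding time. After the last of these holding times $\xi$ returns to $*$, waits for the difference between the first two labels, and continues in the same way. The label of an excursion is thus the time spent at $*$ before it.

By (\ref{1.3}), $\xi$ is a Markov chain. A type $\sigma$ starting at $x$ occurs at rate $\mu(\sigma)\phi_x$, where
\[
\phi_x(*)=\frac{e_A(x)}{e_{A,C}(x)},\qquad\phi_x(y)=\frac{\PZ_y[H_A<\infty,\,X_{H_A}=x]}{e_{A,C}(x)}.
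\]
Since $e_A(x)>0$, each type occurs infinitely often. Lemma \ref{l3.1} provides the numbers $v$.

Fix $x$, and set $f(w)=\sum_yG(w,y)\pi_x(y)$ and $f(*)=0$. By (\ref{2.5}), $0\le f\le cb^{1-d}$. Decompose according to the last visit to $C^c$ before each excursion and use (\ref{3.2}). This shows that for $y\in\partial C$, the walk from $y$ makes on average $e_{A,C}(x)f(y)$ excursions starting at $x$. Separating the first excursion from the others gives $\cL f(y)=-\phi_x(y)$. Since $\pi_x$ vanishes on $C$, we also have $E^{\IZ^{d+1}}_w[f(X_{T_C})]=f(w)$ for $w\in A$. Therefore, by (\ref{1.1}),
\[
\cL f(*)=\sum_we_A(w)f(w)=\sum_y\pi_x(y)\PZ_y[H_A<\infty]=1-\phi_x(*).
\]
Thus $\cL f=1_{\{*\}}-\phi_x$. Lemma \ref{l2.2} and a union bound over $x$ give (\ref{3.3}) and (\ref{3.4}).
\end{proof}

\begin{proposition}\label{p3.3}
Let $X$ have any initial law. To an excursion of $X$ which starts at $x$ and is under way at time $t$, attach $v=\ell_t(\pi_x)$. The pairs $(\sigma,v)$ form a Poisson point measure with intensity $\mu\otimes dv$, independent of $X_{\cdot\wedge H_S}$.
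\end{proposition}

\begin{proof}
The number $v$ is well defined because $\pi_x$ is carried by $S$. Condition on $X_{\cdot\wedge H_S}$ and erase the time spent outside $S$. We obtain a Markov chain on $S$, in which a sojourn outside $S$ is a single transition. This transition carries a type if the sojourn meets $A$. By (\ref{3.2}), a type $\sigma$ starting at $x$ occurs from $y$ at rate $\mu(\sigma)\pi_x(y)$. Each type occurs infinitely often since $X$ is recurrent, and Lemma \ref{l3.1} applies.
\end{proof}

\section{Conditioning on the vertical motion}

We now turn to step c). In this section and the next, constants may depend on $p$. Permuting the horizontal coordinates, we may assume that $x_0$ lies in the wall $S_1\subseteq S$ where the first coordinate vanishes. We set
\begin{equation}\label{4.1}
h=N\lceil10(p+d)\log N\rceil,\qquad\lambda=\frac{\tan(N/2h)\sin(1/h)}{d+1}\asymp\frac N{h^2},
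\end{equation}
so that $2^{-h/N}\le N^{-6(p+d)}$. Given $X$, we place \emph{marks} on the time axis according to a Poisson process with rate $\lambda1\{X_t\in S_1\}$. Let $\tau=\tau_1<\tau_2<\dots$ be the marks, $\tau_0=0$, and
\begin{equation}\label{4.2}
J_k=Z_{\tau_k},\qquad J=(J_k)_{k\ge1}.
\end{equation}
The marks only involve the first coordinate $Y^1$, which vanishes at each $\tau_k$. Hence the pairs $(\tau_{k+1}-\tau_k,J_{k+1}-J_k)$ are identically distributed, and each is independent of the past at time $\tau_k$. We define
\begin{equation}\label{4.3}
G^\dagger(w,y)=E_w\Big[\int_0^\tau1\{X_t=y\}dt\Big],\qquad\Lambda(w,j)=P_w[Z_\tau=j]=\lambda\sum_{y\in S_1,\,z(y)=j}G^\dagger(w,y),
\end{equation}
and we define $\beta\in(0,1/h]$ by $\cosh\beta-1=1-\cos(1/h)$.

\begin{lemma}\label{l4.1}
With $\chi=(1-\cos(1/h))/(d+1)\asymp h^{-2}$, one has
\begin{align}
&\tfrac12e^{-\chi t}\le P_w[\tau>t]\le2e^{-\chi t},\label{4.4}\\
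&G^\dagger(w,y)\le c\big((1+|w-y|)^{1-d}+hN^{-d}\big)e^{-\beta|z(w)-z(y)|},\label{4.5}\\
&\Lambda(w,j)\asymp h^{-1}e^{-\beta|z(w)-j|}.\label{4.6}
\end{align}
\end{lemma}

\begin{proof}
Let $\varphi(k)=\cos((k-N/2)/h)$ for $0\le k\le N$, viewed as a function of the first coordinate on $E$. It takes values in $[\frac12,1]$, and $\lambda$ was chosen so that $(\Delta-\lambda1_{S_1})\varphi=-\chi\varphi$. Hence
\[
e^{\chi t}\varphi(Y^1_t)1\{t<\tau\}\qquad\mbox{and}\qquad e^{\pm\beta Z_t}\varphi(Y^1_t)1\{t<\tau\}
\]
are martingales. The first gives (\ref{4.4}). Optional stopping for the others gives
\begin{equation}\label{4.7}
\tfrac12e^{-\beta|z(w)-j|}\le P_w[H_{\IT\times\{j\}}<\tau]\le2e^{-\beta|z(w)-j|}.
\end{equation}

For $t\ge N^2$, the Markov property at time $t/2$ and (\ref{1.2}) show that $P_w[X_t=y,\tau>t]\le ce^{-\chi t/2}N^{-d}t^{-1/2}$. The integral of this bound is at most $chN^{-d}$. With the last line of (\ref{1.2}), this proves (\ref{4.5}) when $|z(w)-z(y)|\le N$. Otherwise, stop the walk at vertical distance $N$ from $y$ and use (\ref{4.7}).

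The sum in (\ref{4.3}) runs over a torus of dimension $d-1$. So (\ref{4.5}) yields $\Lambda(w,j)\le c\lambda(\log N+h/N)e^{-\beta|z(w)-j|}$, which is the upper bound in (\ref{4.6}). If $z(w)=j$, the independence of $\tau$ and $Z$ and (\ref{4.4}) give $\Lambda(w,j)=E_w[p^\IZ_\tau(0,0)]\ge c/h$. The general lower bound then follows from (\ref{4.7}).
\end{proof}

Let $J(t)$ be the height at the next mark, that is, $J(t)=J_{k+1}$ for $\tau_k\le t<\tau_{k+1}$. For $x\in\dint A$ and $y\in S$ we set
\begin{equation}\label{4.8}
\Phi^{x,y}_t=\int_0^t\pi_x(X_s)\,\frac{\Lambda(y,J(s))}{\Lambda(X_s,J(s))}\,ds.
\end{equation}

\begin{proposition}\label{p4.2}
To an excursion of $X$ from $x$ to $y$ which is under way at time $t$, attach $v=\Phi^{x,y}_t$. The pairs $(\sigma,v)$ form a Poisson point measure $\eta$ with intensity $\mu\otimes dv$, and
\begin{equation}\label{4.9}
\mbox{$\eta$ is independent of $J$.}
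\end{equation}
Moreover, when $|z(y)-z(x)|\le h$, Lemma {\rm\ref{l2.2}} applies to $\Phi^{x,y}_t$ and $\ell_t(\pi_x)$ with
\begin{equation}\label{4.10}
\kappa=c(b^{1-d}+hN^{-d}).
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{4.3}),
\begin{equation}\label{4.11}
(\Delta-\lambda1_{S_1})\Lambda(\cdot,j)(w)=-\lambda1\{w\in S_1,\,z(w)=j\}.
\end{equation}
Given $Z_\tau=j$, the walk up to time $\tau$ is a Doob transform. It jumps from $w$ to a neighbor $w'$ at rate $\Lambda(w',j)/((2d+2)\Lambda(w,j))$, and it is marked at rate $\lambda1\{w\in S_1,z(w)=j\}/\Lambda(w,j)$. By (\ref{4.11}) the total rate is $1+\lambda1_{S_1}(w)$.

The quantity $\Lambda(X_{\tau_k},j)$ only depends on $j-J_k$. Consequently, given the whole sequence $J$, the walk evolves between $\tau_k$ and $\tau_{k+1}$ as this Doob transform with $j=J_{k+1}$. Under the conditional law, the position and the number of marks so far form a Markov chain. Erase the time spent outside $S$, during which no mark occurs. The ratios of $\Lambda$ telescope along each sojourn outside $S$. So by (\ref{3.2}), from the state $(w,k)$, a type $\sigma$ going from $x$ to $y$ occurs at rate
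\[
\mu(\sigma)\,\pi_x(w)\,\Lambda(y,J_{k+1})/\Lambda(w,J_{k+1}).
\]
For almost every $J$ each type occurs infinitely often. By Lemma \ref{l3.1}, the conditional law of $\eta$ given $J$ is Poisson with intensity $\mu\otimes dv$. This proves the first claim and (\ref{4.9}).

Without conditioning, $(X_t,J(t))$ is a Markov chain. It follows the Doob transform, and at a mark at $w$ its second coordinate is resampled from $\Lambda(w,\cdot)$. Let $\cL$ be its generator. Suppose that $f=F/\Lambda$ is bounded and that $\sum_jF(w,j)=0$ for all $w$. The mean of $f$ after a resampling is then zero, so that
\begin{equation}\label{4.12}
\Lambda(w,j)\,\cL f(w,j)=\frac1{2d+2}\sum_{w'\sim w}F(w',j)-(1+\lambda1_{S_1}(w))F(w,j)=(\Delta-\lambda1_{S_1})F(\cdot,j)(w).
\end{equation}
We choose
\[
F(w,j)=\sum_{w'}G^\dagger(w,w')\,\pi_x(w')\big(\Lambda(y,j)-\Lambda(w',j)\big).
\]
Its sum over $j$ vanishes, and the right-hand side of (\ref{4.12}) equals $\pi_x(w)(\Lambda(w,j)-\Lambda(y,j))$. Thus
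\[
\cL f(w,j)=\pi_x(w)-\pi_x(w)\Lambda(y,j)/\Lambda(w,j),
\]
which is the equation required in Lemma \ref{l2.2}.

It remains to bound $f$. By (\ref{4.5}), (\ref{4.6}), and since $\beta\le1/h$ and $|z(y)-z(x)|\le h$,
\[
|f(w,j)|\le c\sum_{w'}\pi_x(w')\big((1+|w-w'|)^{1-d}+hN^{-d}\big)e^{|z(w')-z(x)|/h}.
\]
By (\ref{2.5}), the sites with $|z(w')-z(x)|\le h$ contribute at most $c(b^{1-d}+hN^{-d})$. By (\ref{2.2}) and (\ref{2.3}), the other sites contribute at most $cN\sum_{k\ge1}e^k2^{-kh/N}\le cN^{-d}$. This proves (\ref{4.10}).
\end{proof}

\section{The global coupling}

This section carries out step d) and proves Theorem \ref{t1}. We take $M=R=N^p$ and $\delta=\ve/4$, and write $\langle v\rangle=\sqrt v\wedge R$. An event is called \emph{likely} if its complement has probability at most $N^{-p-1}$. We will intersect a bounded number of likely events.

\medskip\noindent
{\it Construction.} Start from $X$, the marks, and the Brownian motion $B^0$ of (\ref{1.4}). Let $\eta$ be the point measure of Proposition \ref{p4.2}. Given $\eta$, and using independent randomness, sample $\omega$ and its numbers $v$ from their conditional law in Proposition \ref{p3.2}. Each point $(\sigma,v)$ of $\eta$ is now both an excursion of $X$ and an excursion of $\omega$, and so it has a label $u$. All excursions of $X$ and of $\omega$ arise in this way.

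Given $J$, and using further independent randomness, sample $(X',(\tau'_k),B')$ from the conditional law of $(X,(\tau_k),B^0)$ given $J$. Then $B'$ is a Brownian motion, and by (\ref{4.9}) it is independent of $\omega$. We set $B_t=N^{-d}B'_{N^{2d}t}$.

\medskip\noindent
{\it Proof of {\rm(\ref{1.6})}.} Call an excursion \emph{short} if it stays within vertical distance $h$ of its starting point. We use (\ref{2.7}), together with Lemma \ref{l2.3} and Proposition \ref{p4.2}, as well as (\ref{3.4}). With $\kappa$ as in (\ref{4.10}), we have $\delta^2\ge c\,c_0^2\,\kappa\log N$. The union bounds below involve polynomially many terms, and $R/\delta$ is polynomially bounded. So if $c_0$ is large, it is likely that
\begin{equation}\label{5.1}
|\langle\Phi^{x,y}_t\rangle-\langle\ell_t(\pi_x)\rangle|\le\delta,\qquad|\langle\ell_t(\pi_x)\rangle-\langle u_t(z)\rangle|\le\delta,
\end{equation}
for all $t\ge0$, $x\in\dint A$, $y\in S$ and $z\in\IZ$ with $|z(y)-z(x)|\le h$ and $|z-z(x)|\le h$, and that
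\begin{equation}\label{5.2}
|\langle u\rangle-\langle v\rangle|\le\delta\quad\mbox{for all excursions.}
\end{equation}
It is also likely that $|Z_t|<M$ for all $t\le N^p$, and that
\begin{equation}\label{5.3}
\mbox{all excursions with $v\le R^2$, and all those begun by $X$ up to time $N^p$, are short.}
\end{equation}
Indeed, by (\ref{2.2}) the expected number of exceptions is at most $(R^2|A|+N^p)2^{-h/N}$.

Assume that these events occur. If $X$ is at a site of $A$ of height $z$ at time $t'$, during a short excursion with label $u$, then (\ref{5.1}) and (\ref{5.2}) give
\begin{equation}\label{5.4}
|\langle u\rangle-\langle u_{t'}(z)\rangle|\le3\delta.
\end{equation}
Fix $t\le N^p$ and $z$, and set $a=\sqrt{u_t(z)}$, so that $a+4\delta<R$. If $|z|\ge M$, the first two sets in (\ref{1.6}) are empty. So let $|z|<M$ and $w\in A_b(z)$.

Suppose that $X$ visits $w$ at a time $t'\le t$. Since $x_0\in S$, this happens during an excursion, and the excursion is short. By (\ref{5.4}) its label satisfies $\sqrt u\le a+3\delta$. This proves the right-hand inclusion.

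Suppose now that $w\in\cI^{u_t(z)}_{-\ve}$. Then $w$ lies on an excursion with $\sqrt u\le a-4\delta$. By (\ref{5.2}) it has $v\le R^2$, so it is short. The walk visits $w$ during this excursion at some time $t'$, and (\ref{5.4}) gives $\sqrt{u_{t'}(z)}\le a-\delta$. Hence $t'<t$, which proves the left-hand inclusion.

\medskip\noindent
{\it Proof of {\rm(\ref{1.7})}.} Write $s=\log N$. We first show that $J$ nearly determines the local times. Let $\rho_z$ be the uniform distribution on $\{w\in S_1;\,|z(w)-z|\le h\}$, and set
\[
m=\lambda(2h+1)N^{d-1}\asymp N^d/h,\qquad\widehat u_k(z)=\frac1m\,\big|\{1\le i\le k;\ |J_i-z|\le h\}\big|.
\]
For $\rho=\rho_z$ the right-hand side of (\ref{2.8}) is at most $chN^{-d}$. Given $X$, the number of marks up to time $t$ with height in $[z-h,z+h]$ is a unit rate Poisson process $\Pi$ evaluated at $m\,\ell_t(\rho_z)\le t$. Outside an event of arbitrarily small polynomial probability, $|\sqrt{\Pi(r)}-\sqrt r|\le c\sqrt s$ for all $r\le2N^p$. In view of (\ref{2.7}), it is therefore likely that
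\begin{equation}\label{5.5}
\big|\sqrt{u_t(z)}-\sqrt{\widehat u_k(z)}\big|\le c\sqrt{hs/N^d}\quad\mbox{whenever }\tau_k\le t<\tau_{k+1},\ t\le2N^p,\ |z|\le M.
\end{equation}
Set $\bar\tau=E_{x_0}[\tau]\asymp h^2$. The following bounds are likely as well:
\begin{align}
&|\tau_k-k\bar\tau|\le ch^2(\sqrt{ks}+s),&&k\le N^p,\label{5.6}\\
&|\theta_t-t/(d+1)|\le c(\sqrt{ts}+s),&&t\le2N^p,\label{5.7}\\
&L^0(z,t_2)-L^0(z,t_1)\le c\sqrt{(t_2-t_1+1)s},&&t_1\le t_2\le2N^p,\ z\in\IZ,\ |z|\le M,\label{5.8}
\end{align}
together with $|B^0_t|<M$ for $t\le N^p$. Here (\ref{5.6}) is Bernstein's inequality, in view of (\ref{4.4}). For (\ref{5.7}) one applies the same inequality to the jump times of $Z$ and to the corresponding passage times of $B^0$. These are sums of iid variables with exponential tails and with means $d+1$ and $1$. For (\ref{5.8}) one takes a union bound over integer times, since an increment of local time over a duration $r$ is stochastically dominated by $|B^0_r|$.

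Assume that all these bounds hold for both the original and the primed objects. The two have the same $J$, hence the same $\widehat u_k$. Let $L'$ denote the local times of $B'$. Fix $t\le N^p$ and $|z|\le M$; for larger $|z|$ both terms in (\ref{1.7}) vanish. Set $T=t\vee N^{2d}$, choose $k$ with $\tau_k\le t<\tau_{k+1}$, and let $t'=\tau'_k$. By (\ref{5.6}) we have $k+1\le cT/h^2$. Then (\ref{5.6}) and (\ref{5.7}) give
\[
|t'-t|+|\theta'_{t'}-t/(d+1)|\le ch\sqrt{Ts}=o(T).
\]
With (\ref{1.4}) and (\ref{5.8}) we deduce that $N^du'_{t'}(z)\le c\sqrt{Ts}$ and
\[
\big|N^du'_{t'}(z)-(d+1)L'(z,t/(d+1))\big|\le ch^{1/2}T^{1/4}s^{3/4}.
\]
On the other hand, (\ref{5.5}) for the two walks yields
\[
N^d|u_t(z)-u'_{t'}(z)|\le c\sqrt{hs}\,\big((Ts)^{1/4}+\sqrt{hs}\big)\le ch^{1/2}T^{1/4}s^{3/4}.
\]
Add these bounds and divide by $N^d$. Since $h\le cNs$ and $L(z/N^d,r/N^{2d})=N^{-d}L'(z,r)$, we obtain (\ref{1.7}). This completes the proof of Theorem \ref{t1}. \hfill$\square$

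\section{Comparison at a constant level}

We prove Theorem \ref{t2}. Two further points need attention: the variation of the local time over the height of the box, and the part of the walk before $H_S$.

\begin{lemma}\label{l6.1} $(u,\delta>0$, $M\ge1$, $z_0\in\IZ)$
\begin{equation}\label{6.1}
P_{q_{z_0}}\Big[\max_{|z|\le M}\big|\sqrt{u_{\gamma_u}(z)}-\sqrt u\big|>\delta\Big]\le c\,e^{-c'\delta^2N^d/M}.
\end{equation}
\end{lemma}

\begin{proof}
We use (\ref{1.4}), scaling, and the Ray--Knight theorems, see Chapter XI of \cite{RY}. Set $r=(d+1)MN^{-d}$. On each side of $0$, the contribution to $u_{\gamma_u}(z)$ of the times after $Z$ first hits $0$ is distributed as $V((d+1)|z|N^{-d})$. Here $V$ is a squared Bessel process of dimension $0$ started at $u$. It is a martingale, and $E[e^{-\zeta V(r)}]=\exp\{-\zeta u/(1+2\zeta r)\}$ when $1+2\zeta r>0$. Apply Doob's inequality to $e^{-\zeta V}$ with $1+2\zeta r=\sqrt{u/v}$. This shows that $V$ reaches a level $v>0$ by time $r$ with probability at most $\exp\{-(\sqrt v-\sqrt u)^2/(2r)\}$.

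The earlier times contribute only on the side of $z_0$. For $|z|\le M$ their contribution is stochastically dominated, as a process, by $|W((d+1)|z|N^{-d})|^2$, where $W$ is a planar Brownian motion started at $0$. The probability that $|W|$ reaches $\delta/2$ by time $r$ is at most $ce^{-c'\delta^2/r}$. The claim follows.
\end{proof}

\noindent
{\it Proof of Theorem \ref{t2}.} Set $\delta=\ve/4$, $a=\sqrt u$ and $a'=\sqrt{u'}$. Given the point measure of Proposition \ref{p3.3}, sample an interlacement process $\omega'$ as in Proposition \ref{p3.2}. We apply in turn (\ref{6.1}), then (\ref{2.6}) with Lemma \ref{l2.3} and $z=z(x)$, then (\ref{3.3}). Except with the probability allowed in the theorem:
\begin{itemize}
\item $u_{\gamma_{u'}}(z)\le(a'+\delta)^2$ for all $|z|\le M$;
\item $\ell_{\gamma_{u'}}(\pi_x)<(a'+2\delta)^2$ for all $x\in\dint A$;
\item each excursion with $v\le(a'+2\delta)^2$ has a label smaller than $\bar u=(a'+3\delta)^2$.
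\end{itemize}
Hence all excursions begun by time $\gamma_{u'}$ have labels smaller than $\bar u$. Similarly, if $a>4\delta$, we may assume that $\ell_{\gamma_u}(\pi_x)>(a-2\delta)^2$ for all $x$, and that each excursion with label at most $(a-3\delta)^2$ has $v<(a-2\delta)^2$. Such an excursion is then completed before $\gamma_u$. If $a\le4\delta$, the first inclusion in (\ref{1.8}) is trivial.

We now cover $X_{[0,H_S]}$. Let $U=[0,N)^d\times\{z_0\}$. From a vertical distance equal to a large multiple of $N$, the walk on $\IZ^{d+1}$ avoids $U$ with probability at least $1/2$. So $e_U\ge c/N$ on $U$, by the gambler's ruin estimate. Take a second interlacement process $\omega''$, and keep each trajectory that enters $U$ at $x$ with probability $c/(Ne_U(x))$. By (\ref{1.3}), the kept trajectory with the smallest label is, from its entrance in $U$, a simple random walk started uniformly on $U$. Its label exceeds $\delta^2$ with probability $e^{-c\delta^2N^{d-1}}$.

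We sample $\omega''$ given the jump chain of $X_{\cdot\wedge H_S}$, in such a way that this trajectory, stopped at $T_C$, coincides with it. By the independence in Proposition \ref{p3.3}, $\omega'$ and $\omega''$ are independent. Let $\omega$ consist of the points of $\omega'$ with labels at most $\bar u$, and of the points of $\omega''$ with labels increased by $\bar u$. It is an interlacement process. Since $\bar u+\delta^2\le(a'+\ve)^2$, we obtain (\ref{1.8}).

Finally, consider the time spent at height $0$ during one of the passages that define $D_K$. Given the past, it vanishes with probability at most $N/h_N$, and is otherwise exponential with mean $(d+1)h_N$. By Chernoff's bound, for fixed $0<u<(d+1)\alpha<u'$,
\begin{equation}\label{6.2}
P_{q_{z_0}}[\gamma_u\le D_K\le\gamma_{u'}]\ge1-ce^{-c'N^d/h_N},
\end{equation}
with constants depending on $\alpha,u,u'$. Choosing $v_-<u$, $u'<v_+$ and $\ve$ small in (\ref{1.8}) gives (\ref{1.9}). \hfill$\square$

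\section{Optimality}

This section proves Theorem \ref{t3}. The main point is Proposition \ref{p7.2}: a subset of the cylinder cannot resemble random interlacements both across the seam and in the box obtained by cutting along it.

We use Theorem 2.1 of \cite{PT}, which reads as follows. Let $U_1,U_2\subseteq\IZ^{d+1}$ be disjoint finite sets at distance $D$, and let $D'$ be the smaller of their diameters. For $v>0$ and $0<\ve<1$, one can couple $\cI^v$ with two independent interlacement processes $\cI_1,\cI_2$ so that
\begin{equation}\label{7.1}
\cI_i^{v(1-\ve)}\cap U_i\subseteq\cI^v\cap U_i\subseteq\cI_i^{v(1+\ve)},\qquad i=1,2,
\end{equation}
except with probability $c(D+D')^{d+1}\exp\{-c'\ve^2vD^{d-1}\}$.

We fix $u>0$, on which constants may now depend, and write $\vartheta(v)=\IP[0\in\cI^v]=1-e^{-v/G(0,0)}$. For a large integer $r$ we set
\begin{equation}\label{7.2}
F=\big([r,2r]\cap\lceil r^{1/d}\rceil\IZ\big)^d\times\{0\},\qquad F'=F-3re_1,\qquad m=|F|\asymp r^{d-1}.
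\end{equation}
The spacing is chosen so that, by (\ref{1.1}),
\begin{equation}\label{7.3}
\sup_x\sum_{y\in F\cup F'}G(x,y)\le c.
\end{equation}

\begin{lemma}\label{l7.1}
There are $c_2,c_3>0$ such that the following holds when $0<\delta\le c_2$ and $s=\delta^2m\ge1$. For either choice of signs there is $a\in\IR$ such that, with $\cI_1,\cI_2$ independent,
\[
{\sf p}=\IP\big[\pm|\cI^{u\mp3\delta}\cap(F\cup F')|>a\big],\qquad{\sf p}'=\IP\big[\pm\big(|\cI_1^{u\pm3\delta}\cap F|+|\cI_2^{u\pm3\delta}\cap F|\big)>a\big]
\]
satisfy ${\sf p}\ge e^{-c_3s}$ and ${\sf p}'\le e^{-s}{\sf p}$.
\end{lemma}

\begin{proof}
The assumptions force $m\ge c_2^{-2}$, so we may assume that $m$ is large. For $U=F$ or $U=F\cup F'$, let
\[
\Psi_v(\zeta,U)=\log\IE\big[\exp\{\zeta(|\cI^v\cap U|-\vartheta(u)|U|)\}\big].
\]
We claim that for $|\zeta|\le c$,
\begin{align}
&\Psi_u(\zeta,U)\le c\,\zeta^2m,\qquad|\Psi_v(\zeta,U)-\Psi_u(\zeta,U)|\le c\,|\zeta|\,|v-u|\,m,\label{7.4}\\
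&\Psi_u(\zeta,F\cup F')\ge2\Psi_u(\zeta,F)+c'\zeta^2m.\label{7.5}
\end{align}

Let $n(w)$ be the number of sites of $F\cup F'$ on the trajectory $w$. By (\ref{7.3}) and the Markov property, the number of visits of the walk to $F\cup F'$ has a uniformly exponential tail. So (\ref{1.3}) gives $\int n^2e^{c'n}d\nu\le cm$.

For a function $f$ of the trace of a set $\cJ$ on $F\cup F'$, write $D_wf(\cJ)=f(\cJ\cup{\rm range}\,w)-f(\cJ)$. These traces are determined by finitely many independent Poisson variables. Differentiating with respect to their means gives $\frac d{dv}\IE[f(\cI^v)]=\int\IE[D_wf(\cI^v)]\nu(dw)$. For $f=e^{\zeta|\cdot\,\cap U|}$ we have $|D_wf|\le(e^{|\zeta|n(w)}-1)f$, and the second bound in (\ref{7.4}) follows.

For $0\le t\le1$, let $\cJ$ and $\cJ'$ be the unions of a common interlacement at level $tu$ with two further independent ones at level $(1-t)u$. The same differentiation gives the standard covariance formula, cf.\ Chapter 20 of \cite{LP}:
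\begin{equation}\label{7.6}
\frac d{dt}\,\IE[f(\cJ)f'(\cJ')]=u\int\IE[D_wf(\cJ)\,D_wf'(\cJ')]\,\nu(dw).
\end{equation}
Take $f$ as above and $f'=|\cdot\cap\,U|$, and integrate over $t$. This yields $|\partial_\zeta\Psi_u|\le u\int n(e^{|\zeta|n}-1)d\nu\le c|\zeta|m$, and hence the first bound in (\ref{7.4}).

Now take $f=e^{\zeta|\cdot\,\cap F|}$ and $f'=e^{\zeta|\cdot\,\cap F'|}$, and let $g(t)=\IE[f(\cJ)f'(\cJ')]$. The product $D_wfD_wf'$ is non-negative. It is at least $\zeta^2ff'/4$ when $w$ meets both $V=F\setminus\cJ$ and $V'=F'\setminus\cJ'$. By (\ref{1.1}) and (\ref{7.3}), each subset of $F\cup F'$ has capacity at least $c$ times its cardinality. So by (\ref{1.1}) and (\ref{1.3}), these trajectories have $\nu$-measure at least $c|V||V'|r^{1-d}$. Thus
\[
g'(t)\ge c\,\zeta^2m^{-1}\,\IE\big[|V|\,|V'|\,f(\cJ)f'(\cJ')\big].
\]
By (\ref{7.4}), $|V|$ and $|V'|$ both exceed $(1-\vartheta(u))m/2$, except with probability $2e^{-cm}$. The values of $ff'$ differ by a factor at most $e^{2|\zeta|m}$. For small $|\zeta|$ and large $m$, the exceptional event therefore contributes at most half of $g(t)$. Hence $g'\ge c'\zeta^2mg$, and integration gives (\ref{7.5}).

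Choose $\zeta=\pm k\delta$, with $k$ a large constant, and then choose $c_2$ small. Let $\xi$ and $\xi'$ be the variables $\exp\{\zeta({\cal N}-2\vartheta(u)m)\}$, where ${\cal N}$ is the total number of occupied sites appearing in ${\sf p}$ and in ${\sf p}'$ respectively. By (\ref{7.4}), (\ref{7.5}) and Jensen's inequality,
\[
\IE[\xi]\ge e^{2s}\,\IE[\xi'],\qquad\IE[\xi']\ge1,\qquad\IE[\xi^2]\le e^{c_3s}.
\]
Let $y_0=\inf\{y;\,\IP[\xi>y]\le e^{-c_3s}\}$. By the Cauchy--Schwarz inequality, $\IE[\xi;\,\xi>y_0]\le1$. Suppose that $\IP[\xi>y]<e^s\IP[\xi'>y]$ for all $0<y<y_0$. Then $\IE[\xi]\le(e^s+1)\IE[\xi']$, which is impossible for $s\ge1$. So some $y\in(0,y_0)$ satisfies $\IP[\xi'>y]\le e^{-s}\IP[\xi>y]$, and it also satisfies $\IP[\xi>y]>e^{-c_3s}$. This $y$ determines $a$.
\end{proof}

Let now $r=r_N$ satisfy $r^{d-1}\ge c_4\log N$ and $r\le N/(\log N)^2$. Define $\delta$ by
\begin{equation}\label{7.7}
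\delta^2m=s=\frac{\log N}{10(c_3+1)},\qquad\mbox{so that }\delta\asymp\sqrt{\log N/r^{d-1}}.
\end{equation}
The constant $c_4$ is chosen so that $\delta\le c_2$. Let ${\sf e}$ be $e_2$ or $e_{d+1}$, let $D=r\lceil\sqrt N\rceil$ and $F''=F'+Ne_1$, and set
\[
x_i=[N/2](e_2+\dots+e_d)+iD{\sf e},\qquad1\le i\le2N^{1/10},
\]
\[
U'=\bigcup_i\big(x_i+(F\cup F')\big),\qquad U''=\bigcup_i\big(x_i+(F\cup F'')\big).
\]
The sets $U'$ and $U''$ have the same projection on $E$.

\begin{proposition}\label{p7.2}
Let $\cX=\cX_N$ be random subsets of $E$, viewed as periodic subsets of $\IZ^{d+1}$. Assume that under some couplings, with probability tending to $1$,
\begin{equation}\label{7.8}
\cI^{u-2\delta}\cap U'\subseteq\cX\cap U'\subseteq\cI^{u+2\delta}.
\end{equation}
Then under any couplings, each of the events $\{\cX\cap U''\subseteq\cI^{u+2\delta}\}$ and $\{\cI^{u-2\delta}\cap U''\subseteq\cX\}$ has probability tending to $0$.
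\end{proposition}

\begin{proof}
The upper signs correspond to the first event and the lower signs to the second. Take $a,{\sf p},{\sf p}'$ from Lemma \ref{l7.1}, and let $n=\lceil e^{s/2}/{\sf p}\rceil\le2N^{1/10}$. Say that a set $\cJ$ has property ${\cal E}'$ if $\pm|\cJ\cap(x_i+(F\cup F'))|>a$ for some $i\le n$. Define ${\cal E}''$ in the same way with $F''$ in place of $F'$. For the periodic set $\cX$ the two properties coincide.

Apply (\ref{7.1}) $n-1$ times, separating the sets $x_i+(F\cup F')$ one after the other and changing the level by $\delta/n$ each time. Since $\delta^2n^{-2}D^{d-1}\ge cN^{3/10}$, the total error tends to $0$. Thus
\[
\IP[\cI^{u\mp2\delta}\mbox{ does not have }{\cal E}']\le(1-{\sf p})^n+o(1)\to0.
\]
By (\ref{7.8}) and monotonicity, $\cX$ has ${\cal E}'$, and hence ${\cal E}''$, with probability tending to $1$.

On the other hand, the distance between $F$ and $F''$ lies in $[N/2,N]$, and $\delta^2N^{d-1}\ge c(\log N)^3$. So (\ref{7.1}) gives
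\[
\IP[\cI^{u\pm2\delta}\mbox{ has }{\cal E}'']\le n\,{\sf p}'+o(1)\le2e^{-s/2}+o(1)\to0.
\]
On the event under consideration, ${\cal E}''$ passes from $\cX$ to $\cI^{u\pm2\delta}$. The claim follows.
\end{proof}

\noindent
{\it Proof of Theorem \ref{t3}.} 1) By (\ref{1.9}), condition (\ref{0.5}) implies i) and ii). For the converse let $u=(d+1)\alpha$.

Suppose first that $b^{d-1}\le k\log N$ along a subsequence, where we may take $k\ge c_4$. Choose $r=\lceil(k\log N)^{1/(d-1)}\rceil\ge b$ and ${\sf e}=e_2$. Then $\delta\ge\delta_0$ for some fixed $\delta_0>0$, and for large $N$,
\[
U''\subseteq A,\qquad U'\subseteq A_{[N/4],1}-[N/2]e_1.
\]
By (\ref{1.9}) and translation invariance, $\cX=X_{[0,D_K]}$ satisfies (\ref{7.8}). Proposition \ref{p7.2} shows that i) and ii) fail for $v=u\pm\delta_0$.

Suppose next that $M\ge kN^d$ along a subsequence, with $k>0$, and let $z=[kN^d]$. As in the proof of Lemma \ref{l6.1}, for $u'>0$ the variable $u_{\gamma_{u'}}(z)$ converges in law to $V((d+1)k)$ with $V(0)=u'$. This limit has unbounded support, and the probability that $u_{\gamma_{u'}}(z)=0$ stays bounded away from $0$. By (\ref{6.2}), for any $v>0$, both events
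\[
\{X_{[0,D_K]}\cap A_b(z)=\emptyset\}\qquad\mbox{and}\qquad\{\gamma^z_{3v}\le D_K\}
\]
have probabilities bounded away from $0$.

The covariances of $\cI^v$ vanish at large distance, so its density in $A_b(z)$ tends to $\vartheta(v)$ in probability. The first event thus rules out ii). By Theorem \ref{t2}, translated to height $z$, the density of $X_{[0,\gamma^z_{3v}]}$ in $A_b(z)$ exceeds $\vartheta(2v)$ with probability tending to $1$. The second event thus rules out i).

\medskip
2) Take $u=1$, $r=b\vee\lceil(c_4\log N)^{1/(d-1)}\rceil$ and ${\sf e}=e_{d+1}$. By (\ref{7.7}) we can choose $c_1$ so that $\ve\le\delta/2$. Then $(1+\ve)^2\le1+2\delta$ and $(1-\ve)^2\ge1-2\delta$. Let $\cX$ be the set of sites $x$ visited by time $\gamma_1^{z(x)}$.

For large $N$ the heights in $U'$ are at most $N^{7/4}$, which is $o(N^d)$. With probability tending to $1$, all these heights $z$ satisfy $\gamma^z_1\le\gamma_4\le N^{2d+1}$. The first inequality comes from (\ref{6.1}), and the second from (\ref{1.7}) and Brownian scaling.

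The walk $X+[N/2]e_1$ starts in $S$, because its second coordinate vanishes. Apply Theorem \ref{t1} to it, with margin $[N/4]$. The sprinkling (\ref{1.5}) is then $o(\delta)$, and the region covered contains $U'+[N/2]e_1$. So $\cX$ satisfies (\ref{7.8}).

Finally, $U''\subseteq\bigcup_zA_b(z)$. Either inclusion in (\ref{1.6}), used at the times $\gamma_1^z$, therefore implies the corresponding event of Proposition \ref{p7.2}. Its probability tends to $0$. \hfill$\square$

\begin{remark}\rm ~

1) The proof of Theorem \ref{t1} matches the excursions of the two models one by one. It therefore compares numbers of visits to sites, and not only traces.

2) Theorems \ref{t1} and \ref{t3} determine the smallest sprinkling in (\ref{1.6}), up to a constant factor, when $(\log N)^{1/(d-1)}\le b\le N/(\log N)^2$. We have not proved a lower bound for larger $b$, and we do not know whether the second term in (\ref{1.5}) is needed when $b$ has order $N$. We make no claim of optimality for (\ref{1.7}). \hfill$\square$
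\end{remark}

\end{document}
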